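\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Bb}{{\mathcal B}}
\newcommand{\Ff}{{\mathcal F}}
\newcommand{\Hh}{{\mathcal H}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\Xx}{{\mathcal X}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\NI}{\smallskip\noindent}

\begin{document}

\title{Sharp bounds for branched resolutions of orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

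\begin{abstract}
McDuff showed that every closed oriented orbifold is resolved by a weighted branched manifold, which is unique up to commensurability. We determine how complicated the resolution has to be. Suppose the orbifold is effective, of dimension $2n$ or $2n+1$, and that the orders of its stabilizers have maximum $g$ and least common multiple $L$. Then it has a resolution with at most $(2n-1)g$ sheets whose weights are multiples of $L^{-n}$. In no dimension can the factor $2n-1$ or the exponent $n$ be lowered. We also refine the uniqueness statement: resolutions with a fixed, sufficiently large denominator are classified by a fundamental class in the integral homology of the classifying space of the orbifold.
\end{abstract}

\maketitle

\section{Introduction}

McDuff~\cite{M1} describes weighted branched manifolds by \'etale groupoids that have trivial stabilizers and a weighting, but need not be proper. Her main theorem says that every closed oriented orbifold $Y$ has a resolution $\phi:Z\to Y$ by such an object, that $Z$ is unique up to commensurability, and that $\phi_*[Z]=[Y]$. The construction goes back to Liu--Tian~\cite{LT} and is streamlined in~\cite{M2,MW}. It multiplies together the groups of overlapping charts. Hence the number of branches of $Z$ and the denominators of its weights depend on the atlas, and grow exponentially with its multiplicity. This note finds sharp bounds for both quantities and strengthens the uniqueness statement.

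Throughout, $Y$ is a closed, connected, oriented orbifold of dimension $d$. We write $g$ for the maximum and $L$ for the least common multiple of the orders of its stabilizers, and $\kappa$ for the order of a generic stabilizer. The set $\Sigma$ of points with nontrivial stabilizer has dimension $s$, where $s:=0$ if $\Sigma$ is empty. If $Y$ is effective and $d\ge2$, then $\kappa=1$ and $s\le d-2$.

When a resolution is pulled back to a uniformizing chart $U$, it becomes a finite union of copies of $U$ glued along open sets. We call these its \emph{sheets}, and normalize their weights to have sum $1$. The resolution has \emph{degree $N$} if these weights can be chosen consistently in $\frac1N\Z$. (Definition~\ref{def:deg} gives the formal statement.)

\begin{thm}\label{thm:A}
{\rm (i)} If $Y$ is effective and $n=\lfloor d/2\rfloor\ge1$, then $Y$ has a resolution of degree $L^n$ with at most $(2n-1)g$ sheets.

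\NI{\rm (ii)} In general, $Y$ has a resolution of degree $L^{\lfloor s/2\rfloor+1}$ with at most $(s+1)g$ sheets.
\end{thm}

The bounds in (i) are attained in every dimension.

\begin{thm}\label{thm:B}
Let $q\ge2$, $n\ge1$, and let $Y$ be the weighted projective space ${\mathbb P}(q,\dots,q,1)$ of real dimension $2n$, or its product with a circle. Thus $Y$ is effective and $g=L=q$.

\NI{\rm (i)} If $Y$ has a resolution of degree $N$, then $q^n$ divides $N$.

\NI{\rm (ii)} If $q$ does not divide $(2n-2)!$, then every resolution of $Y$ has at least $(2n-1)q$ sheets.
\end{thm}

Our last result identifies the degrees that occur for a given $Y$. Let $BY$ be the classifying space of $Y$, and let
$$
\Hh_N\subset H_d(BY;\Z)
$$
be the set of classes whose image in the homology of the underlying space is $(N/\kappa)[Y]$. We call two resolutions of degree $N$ \emph{integrally commensurate} if they are joined by a chain of layered coverings that stays in degree $N$; see \S\ref{ss:basic}.

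\begin{thm}\label{thm:C}
A resolution $Z$ of degree $N$ determines a class $\langle Z\rangle\in\Hh_N$, which is invariant under integral commensurability.

\NI{\rm (i)} If $N\ge sg$, every element of $\Hh_N$ is the class of a resolution of degree $N$ with at most $(s+1)g$ sheets.

\NI{\rm (ii)} If $N\ge(s+1)g$, two resolutions of degree $N$ with the same class are integrally commensurate.
\end{thm}

Thus an integer $N\ge sg$ is a degree exactly when $(N/\kappa)[Y]$ lifts to $H_d(BY;\Z)$. Example~\ref{ex:Q8} shows that this can fail for smaller $N$. Theorems~\ref{thm:A} and~\ref{thm:C} also show that, for effective $Y$, the integral over $Y$ of any class in $H^d(BY;\Z)$ lies in $L^{-n}\Z$.

The proofs rest on a dictionary between resolutions and equivariant maps into symmetric products. This is in the spirit of the multisections of Fukaya--Ono~\cite{FO}, except that our maps need not have continuous local branches. The bound on the degree adapts the usual estimate for the Schwarz genus~\cite{Sch} of a fibration with connected fiber. The bound on the sheets uses Fox--Neuwirth cells~\cite{FN} to prove a weighted analog of Tuffley's theorem~\cite{Tu} on the connectivity of finite subset spaces. Theorem~\ref{thm:C} uses the scanning form of Poincar\'e duality due to Gajer~\cite{Ga} and Kallel~\cite{K1}.

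That degree $L$ does not always suffice has a counterpart in group cohomology. Adem~\cite{Ad}, Adem--Carlson~\cite{AC} and Leary~\cite{Le} found groups whose Farrell cohomology is not annihilated by the least common multiple of the orders of their finite subgroups. Leary's examples, like ours, involve bundles with fiber $B(\Z/q)$. Becerra--Lupercio~\cite{BL} study a parallel quantitative question, about the ranks of the vector bundles in Pardon's theorem~\cite{Pa}.

The dictionary is set up in \S\ref{sec:sheaf}, and \S\ref{sec:sym} collects what we need about symmetric products. Theorem~\ref{thm:A} is proved in \S\ref{sec:constr}, Theorem~\ref{thm:C} in \S\ref{sec:class} and Theorem~\ref{thm:B} in \S\ref{sec:lower}. The cases in which the least number of sheets remains undetermined are listed in Remark~\ref{rmk:open}.

\section{Resolutions and weighted sheaves}\label{sec:sheaf}

\subsection{Basic definitions}\label{ss:basic}

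We recall the notion of resolution from~\cite[Definitions~3.2 and~3.13]{M1}. Let $\Xx$ be a proper \'etale groupoid that presents $Y$. A {\bf resolution} consists of an oriented \'etale groupoid $\Bb$ with trivial stabilizers, a functor $\Bb\to\Xx$ that is a local diffeomorphism on objects, and a positive function $\Lambda$ on the maximal Hausdorff quotient $Z$ of the orbit space $|B|$. The induced map $\phi:Z\to Y$ must be proper, and $\Lambda$ must have sum $1$ on the fiber over each point whose stabilizer has order $\kappa$. Further, each point of $Z$ must have an open neighborhood $O$ with a {\bf local branching structure}. This is a finite family of disjoint open sets $U_i$ of objects lying over $O$, with weights $m_i>0$, such that:

\NI{\bf (Covering)} the images $|U_i|\subset|B|$ cover the preimage of $O$;

\NI{\bf (Local Regularity)} each $U_i$ maps homeomorphically onto a closed subset of $O$;

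\NI{\bf (Weighting)} for $z\in O$, $\Lambda(z)$ is the sum of the $m_i$ over the branches through $z$.

\begin{defn}\label{def:deg}
The {\bf number of sheets} of a resolution is the maximum over $y\in Y$ of $|G_y|$ times the number of points of $|B|$ over $y$, where $G_y$ is the stabilizer.

A {\bf resolution of degree $N$} is a resolution together with a function $\lambda:|B|\to\frac\kappa N\Z$ such that each point of $Z$ has a local branching structure for which
$$
\lambda(b)=\sum_{i:\,b\in|U_i|}m_i\qquad\text{for all $b\in|B|$ over $O$.}
$$
\end{defn}

We make $\lambda$ part of the data because $\Lambda$ need not determine the local weights; see~\cite[Remark~3.8(ii)]{M1}. The resolution built in~\cite[\S4.1]{M1} comes with such a function. A resolution of degree $N$ is also one of degree $kN$ for each $k\ge1$.

Write $Y=P/K$, where $K={\rm SO}(\ell)$ acts smoothly with finite stabilizers $G_p$ on a closed connected manifold $P$. If $Y$ is effective we take $P$ to be the bundle of oriented orthonormal frames. In general Pardon~\cite[Corollary~1.3]{Pa} provides such a presentation with a unitary group, and we induce up to ${\rm SO}(\ell)$. The slices of the action are uniformizers for $Y$.

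\begin{defn}
A {\bf weighted sheaf} of degree $N$ is a local homeomorphism $\Ff\to P$ with finite fibers, where $\Ff$ need not be Hausdorff, together with a free action of $K$ covering that on $P$ and an invariant function $w:\Ff\to\{1,2,\dots\}$ with sum $N$ on each fiber. Denoting by $\sigma_c$ the local section through $c\in\Ff_p$, we require that
\begin{equation}\label{eq:w}
w(c')=\sum_{c\in\Ff_p:\;\sigma_c(p')=c'}w(c)\qquad\text{for all $p'$ near $p$ and all $c'\in\Ff_{p'}$.}
\end{equation}
A {\bf morphism} is a continuous equivariant map over $P$ that pushes the weights of the source forward to those of the target.
\end{defn}

By \eqref{eq:w} the sections through $\Ff_p$ cover $\Ff$ near $p$. Hence $\#\Ff_p$ is upper semicontinuous, and $\Ff$ is a covering space over each set on which $\#\Ff_p$ is constant.

Given a resolution, pull back the principal orbibundle $P\to Y$ to $\Bb$. Since $\Bb$ has trivial stabilizers, this gives a principal $K$-bundle $\Ff\to|B|$ and an equivariant local homeomorphism $\Ff\to P$.

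\begin{lemma}\label{le:sheaf}
For any resolution the fibers of $\Ff\to P$ are finite, their maximum size is the number of sheets, and the sections through $\Ff_p$ cover $\Ff$ near $p$. If the resolution has degree $N$, then $w=N\lambda/\kappa$ makes $\Ff$ a weighted sheaf of degree $N$.
\end{lemma}

\begin{proof}
If $p$ lies over $y$, then $\Ff_p$ is a free $G_p$-set whose quotient is the fiber of $|B|$ over $y$. We now argue as in~\cite[Lemma~3.14]{M1}. The set $\phi^{-1}(y)$ is discrete and compact, hence finite. Choose local branching structures on disjoint neighborhoods of its points, and restrict them to the part of $Z$ over a small slice $U$ at $p$. By properness they cover this part. By local regularity each remaining branch $U_i$ is a copy of $U$.

Such a branch gives $|G_p|$ sections of $\Ff$ over $U$, which pass exactly once through each point of $\Ff|_U$ above $|U_i|$. This proves the first sentence. If we give these sections the weight $Nm_i/\kappa$ and group them according to their germs at $p$, we obtain \eqref{eq:w}. The total weight of a fiber is therefore constant, and it equals $N$ at a generic point.
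\end{proof}

Two resolutions of degree $N$ are {\bf integrally commensurate} if they are joined by a chain of resolutions of degree $N$ in which the sheaves of consecutive terms are related by a morphism in one direction or the other. After refining its source, a morphism is a layered covering in the sense of~\cite[Definition~3.7]{M1}. So this is McDuff's relation with the denominator held fixed.

\subsection{Layerings}

The following structure abstracts the nested coverings of~\cite{LT} and \cite[\S4.1]{M1}.

\begin{defn}
A {\bf layering} of degree $N$ consists of:

\NI(i) invariant open sets $V_1,\dots,V_J$ that cover $P$;

\NI(ii) finite equivariant coverings $C_i\to\ov V_i$ on which $K$ acts freely, with invariant, locally constant, positive integer weights of sum $N$ on each fiber;

\NI(iii) for $i<k$, continuous equivariant maps $\pi_{ik}:C_k\to C_i$ over $\ov V_i\cap\ov V_k$ that push weights forward and satisfy $\pi_{ij}\pi_{jk}=\pi_{ik}$ where defined.

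\NI Its {\bf sheaf} $\Ff$ is obtained from $\bigsqcup_iC_i|_{V_i}$ by identifying $c$ with $\pi_{ik}(c)$. The same identifications on $\bigsqcup_iC_i$ give a space $\wh Z$, and there is a natural map $\Ff\to\wh Z$.
\end{defn}

Two points of $\bigsqcup C_i$ are identified iff they have the same image in some $C_j$. This relation is closed, so $\wh Z$ is a compact Hausdorff space, on which $K$ acts freely.

\begin{prop}\label{prop:layer}
The sheaf of a layering of degree $N$ is the weighted sheaf of a resolution of degree $N$, with $Z=\wh Z/K$.
\end{prop}

\begin{proof}
Fix $p$. Let $i$ be the least index with $p\in V_i$, and $j\le i$ the least with $p\in\ov V_j$. Then $\Ff_p=(C_i)_p$ and $\wh Z_p=(C_j)_p$. Choose a $G_p$-invariant slice $U\subset V_i$ at $p$ so small that it meets $\ov V_k$ only if $p\in\ov V_k$, and that over $U$ all the $C_k$ are trivial and the maps between them are constant. The sections $\sigma_c$, $c\in\Ff_p$, then cover both $\Ff|_U$ and $\wh Z|_U$, and \eqref{eq:w} holds.

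If $c,c'\in\Ff_p$ have different images in $\wh Z_p$, then $\sigma_c(U)$ and $\sigma_{c'}(U)$ have disjoint images in $\wh Z$. If they have the same image, then $\sigma_c=\sigma_{c'}$ in $\Ff$ over $U\cap V_j$. This set has $p$ in its closure, so $c$ and $c'$ have no disjoint neighborhoods in $\Ff$. Moreover the map $\bigsqcup_c\sigma_c(U)\to\wh Z|_U$ is proper and onto, so $\Ff\to\wh Z$ is a quotient map. It follows that $Z:=\wh Z/K$ is the maximal Hausdorff quotient of $\Ff/K$.

For $a\in\wh Z_p$ let $O_a\subset\wh Z|_U$ be the union of the images of the $\sigma_c$ with $c\mapsto a$. These sets are disjoint and closed in $\wh Z|_U$, hence open, and $G_p$ permutes them freely. Therefore $O_a$ projects homeomorphically onto an open subset of $Z$. Each $\sigma_c$ with $c\mapsto a$ embeds a copy $U_c$ of $U$ as a closed subset of $O_a$.

Cover $Z$ by finitely many such sets. Let the objects of $\Bb$ be the disjoint union of the corresponding $U_c$, with one morphism between two objects when they have the same image in $\Ff/K$. Then $|B|=\Ff/K$. Each morphism is given by a unique element of $K$, which defines a functor from $\Bb$ to the groupoid of slices. Give $U_c$ the weight $\kappa w(c)/N$, put $\lambda=\kappa w/N$, and let $\Lambda(z)$ be the sum of $\lambda$ over the points of $|B|$ above $z$. By the previous paragraph and \eqref{eq:w}, the $U_c$ with $c\mapsto a$ form a local branching structure compatible with $\lambda$. Finally, $Z$ is compact, and over a generic point the sum of $\Lambda$ is $(\kappa/N)(N/\kappa)=1$.
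\end{proof}

\begin{lemma}\label{le:dom}
Every weighted sheaf $\Ff$ receives a morphism from the sheaf of a layering. The same holds with $P\times[0,1]$ in place of $P$.
\end{lemma}

\begin{proof}
We construct $V_j$, $C_j$ and a map $C_j\to\Ff|_{\ov V_j}$ for $j=N,N-1,\dots,1$. These maps will push weights forward and commute with the $\pi_{jk}$, and the sets $V_k$ with $k\ge j$ will cover $\{p:\#\Ff_p\ge j\}$.

Suppose this has been done for all $k>j$. The set
$$
Q=\{p:\#\Ff_p\ge j\}\setminus\textstyle\bigcup_{k>j}V_k
$$
is compact and invariant, and $\Ff|_Q$ is a $j$-fold covering. Recall that a finite covering of a compact set extends to a neighborhood, as does a map from it to an \'etale space, and that two such extensions of a map agree on a smaller neighborhood. The usual proof shrinks a finite open cover; it works equivariantly if one covers by saturations of slices.

So $\Ff|_Q$ extends to a covering $C_j$ of a neighborhood of $Q$, with a map to $\Ff$. By \eqref{eq:w} this map pushes weights forward near $Q$. For $k>j$, the map $C_k\to\Ff=C_j$ over $Q\cap\ov V_k$ extends to a map $\pi_{jk}$ over a neighborhood of this set in $\ov V_k$. All the required identities hold over $Q$, and hence near $Q$. Now take $V_j$ to be a sufficiently small invariant neighborhood of $Q$.
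\end{proof}

\subsection{Resolutions as equivariant maps}

For $r>\ell$ let $E_r$ be the Stiefel manifold of isometric embeddings $\R^\ell\to\R^r$, and put $E=\bigcup_rE_r$. The group $K$ acts freely on $E_r$, and $BY=(P\times E)/K$. If $e_i\in E_r$ and $\sum\rho_i^2=1$, then $(\rho_0e_0,\dots,\rho_me_m)\in E_{(m+1)r}$. This formula gives the following standard facts. Every compact Hausdorff free $K$-space maps equivariantly to some $E_r$. Any two equivariant maps from a $K$-space to $E_r$ are equivariantly homotopic in $E_{2r}$. The inclusion $E_r\subset E_{2r}$ is null-homotopic.

We call the elements of a symmetric product $\Sym^NX$ {\bf divisors}. By the number of points of a divisor we mean the size of its support, and we write $\Sym^N_kX$ for the set of divisors with at most $k$ points. Put $\Sym^NE=\bigcup_r\Sym^NE_r$, with the direct limit topology. If $G\subset K$ is finite and $|G|$ divides $N$, then
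\begin{equation}\label{eq:fix}
(\Sym^N_kE_r)^G=\Sym^{N/|G|}_{\lfloor k/|G|\rfloor}(E_r/G).
\end{equation}

\begin{prop}\label{prop:dict}
The integral commensurability classes of resolutions of degree $N$ correspond bijectively to the equivariant homotopy classes of maps $f:P\to\Sym^NE$. If $f$ takes values in $\Sym^N_kE$, the corresponding class contains a resolution with at most $k$ sheets.
\end{prop}

\begin{proof}
{\it From sheaves to maps.} Given $\Ff$, choose a morphism $\Ff'\to\Ff$ and an equivariant map $e:\Ff'\to E_r$. These exist by Lemma~\ref{le:dom}, since the space $\wh Z$ of a layering is compact and free. Put
$$
f_e(p)=\sum_{c\in\Ff'_p}w(c)\,e(c)\;\in\;\Sym^NE_r.
$$
This map is continuous by \eqref{eq:w}. Its homotopy class does not depend on $e$, and the map is unchanged if we precompose with a morphism $\Ff''\to\Ff'$.

Two choices $\Ff_0'\to\Ff\leftarrow\Ff_1'$ define a weighted sheaf on $P\times[0,1]$: glue $\Ff_0'\times[0,\frac12)$ and $\Ff_1'\times(\frac12,1]$ to $\Ff\times(\frac13,\frac23)$ by the morphisms. Applying the construction to this sheaf shows that the two choices give homotopic maps. Hence $[f_e]$ depends only on $\Ff$, and is invariant under morphisms.

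\NI{\it From maps to sheaves.} Give $E_r$ the Euclidean metric on matrices. An element $\gamma\in K$ moves every point of $E_r$ by the distance $|\gamma-1|$. There is therefore $\delta>0$ such that every nontrivial element of every $G_p$ moves every point by at least $\delta$.

Given $f$, choose a cover by invariant open sets $V_1,\dots,V_J$ and numbers $\delta/N>t_1\ge\dots\ge t_J>0$ such that for $p\in\ov V_i$ no two points of $f(p)$ are at distance exactly $t_i$. This is possible by compactness. For $p\in\ov V_i$, join two points of $f(p)$ when their distance is less than $t_i$. Let $(C_i)_p$ be the set of connected components, or \emph{clusters}, weighted by total multiplicity. The condition on $t_i$ makes $C_i$ a covering of $\ov V_i$. Clusters have diameter less than $\delta$, so $K$ acts freely on $C_i$. Inclusion of clusters defines the maps $\pi_{ik}$. We obtain a layering with sheaf $\Ff(f)$, and $\#\Ff(f)_p$ is at most the number of points of $f(p)$. By Proposition~\ref{prop:layer} this is a resolution.

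The sheaves given by two families $(V_i,t_i)$ both map to the sheaf given by the union of the families. A family that works for $f$ also works for all nearby maps, and gives an isomorphic sheaf. Hence the class of $\Ff(f)$ depends only on the homotopy class of $f$.

\NI{\it The constructions are inverse.} Suppose $\Ff'\to\Ff$ is as in Lemma~\ref{le:dom} and $f=f_e$. Sending $c$ to the cluster of $e(c)$ is a morphism $\Ff'\to\Ff(f)$, so $\Ff$ and $\Ff(f)$ are integrally commensurate.

Conversely, given $f$, let $\wh Z$ be the compact space of its layering and choose $e:\wh Z\to E$. The graph $\{(p,x):x\in f(p)\}$ has two equivariant maps to $E$, which take $(p,x)$ to $x$ and to $e(\text{cluster of }x)$. A homotopy between them, summed over the points of $f(p)$ with their multiplicities, is a homotopy from $f$ to $f_e$.
\end{proof}

\section{Symmetric products}\label{sec:sym}

Recall that a pair $(T,A)$ is $j$-connected if every map $(D^i,\partial D^i)\to(T,A)$ with $i\le j$ deforms into $A$ relative to the boundary.

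\begin{lemma}\label{le:cell}
Let $\Gamma$ be a group of order $1$ or $2$, and $X$ a finite $\Gamma$-CW complex. Then $(\Sym^\nu X)^\Gamma$ is built by attaching finitely many cells, one at a time, with the following properties.

\NI{\rm (i)} Along each cell, the number of points lying in a given open cell of $X$ is constant, as are their multiplicities.

\NI{\rm (ii)} An orbit of open $k$-cells of $X$ with $k\ge1$, each containing $a\ge1$ points, contributes at least $k+a-1$ to the dimension of the cell.

\NI In particular, if $A$ is a closed union of cells and all other cells have dimension greater than $j$, then $((\Sym^\nu X)^\Gamma,A)$ is $j$-connected.
\end{lemma}

\begin{proof}
An invariant divisor is determined by its part in one open cell from each orbit. Identify such a cell with $(0,1)^k$, and list the distinct points $x_1,\dots,x_a$ lying in it in lexicographic order. Record their multiplicities and, for each $i<a$, the first coordinate in which $x_i$ and $x_{i+1}$ differ. The tuples with a given record form the relative interior of a convex polytope. Its dimension is $\sum_{l=1}^ka_l$, where $a_l$ is the number of distinct initial segments of length $l$ among the $x_i$. Since $a_k=a$, this is at least $k+a-1$. Our cells are the products of these polytopes.

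The closed polytope maps continuously to $(\Sym^\nu X)^\Gamma$. At a boundary point there are two possibilities. Either some point reaches the boundary of its cube, which lowers the sum over all points of (multiplicity)$\times$(dimension of the containing cell of $X$). Or this sum is unchanged, no $a_l$ increases, and some $a_l$ drops. So the cells can be attached in order of this sum, and then of dimension.
\end{proof}

\begin{lemma}\label{le:conn}
Let $X$ be a finite connected CW complex with a vertex $v$.

\NI{\rm (i)} The pair $(\Sym^\nu X,A)$ is $j$-connected if $A=\Sym^\nu_{j+1}X$, and also if $A$ is the set of divisors with at most $j$ points other than $v$.

\NI{\rm (ii)} A $j$-connected map from $X$ to a finite connected complex induces a $j$-connected map of the spaces $\Sym^\nu$.

\NI{\rm (iii)} The map $\Sym^\nu X\to\Sym^\infty(X,v)$ is $\nu$-connected.
\end{lemma}

\begin{proof}
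The statements are invariant under based homotopy equivalence, so we may assume that $v$ is the only vertex. In (i), a cell outside $A$ has at least $j+1$ points other than $v$, and so has dimension greater than $j$. In (ii) we may assume that the target is obtained from $X$ by attaching cells of dimension greater than $j$, and again Lemma~\ref{le:cell} applies.

For (iii) it suffices to show that $(\Sym^{\nu+1}X,\Sym^\nu X)$ is $\nu$-connected. Divide the divisors that miss $v$ according to their degrees $a_\alpha$ on the open cells of $X$, whose dimensions we denote by $k_\alpha$. This builds $\Sym^{\nu+1}X$ from $\Sym^\nu X$ by successively attaching the blocks $\prod_\alpha\Sym^{a_\alpha}(D^{k_\alpha})$, where $\sum a_\alpha=\nu+1$. Each block is attached as the cone on the join of the spaces $Q(k_\alpha,a_\alpha)$ with $a_\alpha\ge1$, where $Q(k,a)=S^{ka-1}/{\mathfrak S}_a$. If every $Q(k,a)$ is $(a-2)$-connected, then the join is $(\nu-1)$-connected and we are done.

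For $a=1$ there is nothing to prove. For $k=1$ and $a\ge2$ the space $Q(k,a)$ is a disc. For $k,a\ge2$ it is simply connected by Armstrong's theorem~\cite{Ar}, since ${\mathfrak S}_a$ is generated by elements with fixed points. Its suspension is $(S^k)^{\wedge a}/{\mathfrak S}_a$, which is $(2a+k-3)$-connected by~\cite[Theorem~5.1]{K2}. Hence $Q(k,a)$ is $(2a+k-4)$-connected, which is enough.
\end{proof}

The next lemma is needed only for odd dimensional orbifolds.

\begin{lemma}\label{le:inv}
Let $\Gamma=\Z/2$, let $X$ be a finite connected $\Gamma$-CW complex, and let $m\ge1$. Assume that one of the following holds:

\NI$\bullet$ $X^\Gamma$ is nonempty and connected, and $T=(\Sym^\nu X)^\Gamma$;

\NI$\bullet$ $X^\Gamma$ has two components, and $T\subset(\Sym^\nu X)^\Gamma$ consists of the divisors that have even degree on each of them.

\NI Then $(T,A)$ is $m$-connected, where $A=T\cap\Sym^\nu_{2m+1}X$.
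\end{lemma}

\begin{proof}
Points enter and leave $X^\Gamma$ in pairs, so $T$ is open and closed in $(\Sym^\nu X)^\Gamma$. By collapsing an invariant forest we may assume that $X$ has one vertex in each component of $X^\Gamma$ and no other vertices.

Call a cell of $T$ \emph{bad} if it has dimension at most $m$ and is not in $A$. By Lemma~\ref{le:cell}, a cell of dimension at most $m$ has at most $m$ orbits of points outside the vertices. A bad cell has at least $2m+2$ points. So bad cells occur only when there are two vertices $v_0,v_1$. They have dimension exactly $m$, and their divisors consist of $v_0$, $v_1$ and $m$ free orbits lying in open edges. On the boundary of a bad cell at most $m-1$ orbits remain outside the vertices, so this boundary lies in $A$.

It suffices to deform each bad cell into $A$ relative to its boundary. The multiplicities of $v_0$ and $v_1$ are even. Hence the characteristic map factors through the map
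$$
\Sym^{\nu/2}(X/\Gamma)\to T,
$$
which replaces each orbit $\{x,\gamma x\}$ by $x+\gamma x$. On the boundary, the divisors in $X/\Gamma$ have at most $m$ points other than $v_0$. By Lemma~\ref{le:conn}(i) we can deform the cell, relative to its boundary, until this holds everywhere. Its image in $T$ then has at most $2m+1$ points.
\end{proof}

\section{Construction of the resolution}\label{sec:constr}

We use equivariant obstruction theory in the following form; see~\cite[Ch.~II]{tD}. Let $Q$ be a finite $K$-CW complex, and let $(j,G)$ run over the types of its cells $D^j\times K/G$. If each $(T^G,A^G)$ is $j$-connected, then every equivariant map $Q\to T$ deforms into $A$. If an equivariant map $T\to T'$ is $j$-connected on each $G$-fixed set, it induces a surjection $[Q,T]^K\to[Q,T']^K$. This is a bijection if the map is $(j+1)$-connected on these sets.

Triangulate $Y$ as in Moerdijk--Pronk~\cite{MP}, using its effective quotient if necessary. We may assume that the stabilizer is constant along each open simplex, and that each star lifts to an invariant complex in a slice. Then $\Sigma$ is a subcomplex, and $P$ is a $K$-CW complex with one cell for each simplex. We write $P_W$ for the preimage in $P$ of $W\subset Y$. The cells outside $P_\Sigma$ are free.

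\subsection{The general case}

\begin{lemma}\label{le:deg}
If $m=\lfloor s/2\rfloor$, there is an equivariant map $P_\Sigma\to\Sym^{L^{m+1}}E$.
\end{lemma}

\begin{proof}
Let $W$ be the open star of a simplex in the barycentric subdivision of $\Sigma$. It lifts to a disjoint union of stars in a slice, each equivariantly contractible under its stabilizer $G$. Hence $P_W$ is equivariantly homotopy equivalent to $K/G$. By \eqref{eq:fix} the space $(\Sym^LE_r)^G$ is nonempty and connected. So there is exactly one equivariant homotopy class of maps $P_W\to\Sym^LE_r$.

Let $W^j$ be the union of the open stars of the barycenters of the $j$-simplices of $\Sigma$. This union is disjoint, and $W^j\cap W^{j+1}$ is a disjoint union of open stars of edges. Thus there are equivariant maps to $\Sym^LE_r$ over $W^{2i}$ and over $W^{2i+1}$, and they are homotopic over the intersection. We may therefore glue them, using a cutoff function, to an equivariant map
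$$
f_i:P_{W^{2i}\cup W^{2i+1}}\to\Sym^LE_r,\qquad 0\le i\le m.
$$
The domains of the $f_i$ cover $P_\Sigma$. Choose invariant functions $\rho_i$ supported in these domains with $\sum\rho_i^2=1$, and put
$$
f(p)=\sum_{e_0\in f_0(p)}\cdots\sum_{e_m\in f_m(p)}\bigl(\rho_0(p)e_0,\dots,\rho_m(p)e_m\bigr).
$$
Here the sums are taken with multiplicity. Where $f_i$ is undefined, the $i$th entry is $0$, repeated $L$ times. This is the required map.
\end{proof}

\begin{lemma}\label{le:few}
{\rm (i)} An equivariant map $P_\Sigma\to\Sym^N_kE$ extends to a map $P\to\Sym^N_kE$.

\NI{\rm (ii)} Let $Q\subset P$ be a subcomplex such that $(j+1)|G|\le k$ for each of its cells $D^j\times K/G$ with $G\ne1$. Then every equivariant map $Q\to\Sym^NE$ deforms into $\Sym^N_kE$.
\end{lemma}

\begin{proof}
Since $E_r\subset E_{2r}$ is null-homotopic, both $\Sym^N_kE$ and $\Sym^NE$ are weakly contractible. Hence the free cells present no obstruction in either statement. For the other cells in (ii), the pair of fixed sets is $j$-connected by \eqref{eq:fix} and Lemma~\ref{le:conn}(i).
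\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Take $k=(s+1)g$. Deform the map of Lemma~\ref{le:deg} by Lemma~\ref{le:few}(ii), extend it by Lemma~\ref{le:few}(i), and apply Proposition~\ref{prop:dict}.
\end{proof}

\subsection{Odd dimensions}

For an effective orbifold of dimension $2n+1$, the argument so far gives $2ng$ sheets. To remove the extra $g$ sheets we use a model for the strata of codimension two.

Let ${\rm O}(2)$ act on $S^{2m+1}\subset\C^{m+1}$ by scalar multiplication and complex conjugation, and let $\mu_q\subset{\rm SO}(2)$ be the cyclic subgroup of order $q$. Let $\Omega$ be a second copy of $S^{2m+1}$, on which conjugation acts as before but the rotation $u$ acts as multiplication by $u^q$.

\begin{lemma}\label{le:model}
There is an ${\rm O}(2)$-equivariant map $\Omega\to\Sym^{q^{m+1}}_{(2m+1)q}(S^{2m+1})$.
\end{lemma}

\begin{proof}
Let $X=S^{2m+1}/\mu_q$ be the lens space. Since $\mu_q$ acts trivially on $\Omega$, it suffices to find an ${\rm O}(2)/\mu_q$-equivariant map $\Omega\to\Sym^{q^m}_{2m+1}X$. Given $z\in\Omega$, choose roots $x_i^q=z_i$ and put
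$$
h(z)=\sum_{\zeta\in(\mu_q)^{m+1}/\mu_q}\bigl[(\zeta_0x_0,\dots,\zeta_mx_m)/|x|\bigr]\;\in\;\Sym^{q^m}X.
$$
This map is continuous and equivariant. If $m=0$ we are done, so let $m\ge1$.

Let $\Gamma$ be generated by complex conjugation. The orbit space of $\Omega$ is $\C P^m/\Gamma$, and the nonfree orbits correspond to $\R P^m$. Hence, by~\cite{Il}, $\Omega$ is an equivariant CW complex with free cells of dimension at most $2m$ and cells with stabilizer $\Gamma$ of dimension at most $m$. By Lemma~\ref{le:conn}(i) the free cells do not obstruct a deformation of $h$ into $\Sym^{q^m}_{2m+1}X$.

The fixed set $X^\Gamma$ is the image of the disjoint spheres $e^{\pi ia/q}S^m$, $a\in\Z/q$, where $S^m$ is the sphere of real points. The generator of $\mu_q$ shifts $a$ by $2$. So $X^\Gamma$ has one component if $q$ is odd and two if $q$ is even. The set $\Omega^\Gamma=S^m$ is connected, and $h(1,0,\dots,0)$ is a single point with multiplicity $q^m$. Hence $h(\Omega^\Gamma)$ lies in the space $T$ of Lemma~\ref{le:inv}. That lemma shows that the remaining cells give no obstruction either.
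\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
If $s\le2n-2$ this follows from part (ii). Otherwise put $m=n-1$, so that $s=2m+1$ and $d=2m+3$. Let $N=L^{m+1}$ and $k=(2m+1)g$. By Lemma~\ref{le:few}(i) and Proposition~\ref{prop:dict} it suffices to construct an equivariant map $P_S\to\Sym^N_kE$ for each connected component $S$ of $\Sigma$.

The inequality $(j+1)|G|\le k$ holds for every cell of $P_\Sigma$ with $j\le2m$. It also holds when $j=2m+1$ and $|G|\le g/2$. If all cells over $S$ are of these kinds, we use Lemmas~\ref{le:deg} and~\ref{le:few}(ii).

So suppose that $S$ contains a $(2m+1)$-simplex whose stabilizer has order $q>g/2$. Along this simplex $Y$ is modeled on $(\C/\mu_q)\times\R^{d-2}$. The set of points with this local model is open in $\Sigma$. It is also closed, because the stabilizer of a limit point contains $\mu_q$ and has order less than $2q$. Hence $S$ is a closed manifold of dimension $2m+1$ with this model at every point.

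Let $P'\subset P_S$ consist of the frames whose first two vectors are normal to $S$. Then $P_S=K\times_HP'$, where $H={\rm S}({\rm O}(2)\times{\rm O}(d-2))$, and $P'\to S$ is a principal $H/\mu_q$-bundle. Let $H$ act on $\Omega$ and on $S^{2m+1}$ through ${\rm O}(2)$. Since $\Omega$ is $2m$-connected, the associated bundle over $S$ has a section, that is, there is an $H$-map $P'\to\Omega$. Composing with Lemma~\ref{le:model} gives an $H$-map
$$
h':P'\to\Sym^{q^{m+1}}_{(2m+1)q}(S^{2m+1}).
$$
The group $H$ acts freely on $P'\times S^{2m+1}$, so there is an $H$-map $e:P'\times S^{2m+1}\to E$. Push $h'(p)$ forward by $e(p,\cdot)$, and multiply all multiplicities by $(L/q)^{m+1}$. The result is an $H$-map $P'\to\Sym^N_kE$, which extends to a $K$-map on $P_S$.
\end{proof}

\section{The integral fundamental class}\label{sec:class}

Fix $r$ so large that $E_r$ is $(d+2)$-connected, and put $R=\dim E_r$. Then $M=(P\times E_r)/K$ is a closed oriented manifold of dimension $d+R$, and
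$$
H^R(M;\Z)\cong H_d(M;\Z)=H_d(BY;\Z).
$$
By \eqref{eq:fix} and Lemma~\ref{le:conn}(ii) we also have $[P,\Sym^NE_r]^K=[P,\Sym^NE]^K$.

Take a topological abelian group as a model for $K(\Z,R)$. The diagonal in $(E_r\times E_r)/K$ has an oriented normal bundle of rank $R$. Its dual class is represented by a $K$-invariant map $\theta:E_r\times E_r\to K(\Z,R)$. Let $A_N$ be the component of $\Map(E_r,K(\Z,R))$ given by $N\in H^R(E_r;\Z)=\Z$, and define
$$
\Theta:\Sym^NE_r\to A_N,\qquad \Theta(D)=\sum_{e\in D}\theta(e,\cdot).
$$
This map is equivariant.

An equivariant map $P\to\Map(E_r,K(\Z,R))$ is the same thing as a map $M\to K(\Z,R)$. It lands in $A_N$ iff the corresponding cohomology class takes the value $N/\kappa$ on the generic fiber of $M\to Y$, which is a $\kappa$-fold quotient of $E_r$. Equivalently, its Poincar\'e dual lies in $\Hh_N$. Thus
$$
[P,A_N]^K=\Hh_N.
$$

\begin{defn}
If a resolution $Z$ of degree $N$ corresponds to $f:P\to\Sym^NE_r$ under Proposition~\ref{prop:dict}, its {\bf integral fundamental class} is $\langle Z\rangle:=[\Theta\circ f]\in\Hh_N$.
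\end{defn}

Geometrically, this is the class of the graph of $f$ in $M$, counted with multiplicities. By construction it is invariant under integral commensurability.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We may assume that $\Hh_N$ is nonempty. Let $G$ be a stabilizer and put $F=E_r/G$, a closed connected oriented manifold. The $G$-fixed set of $\Map(E_r,K(\Z,R))$ is $\Map(F,K(\Z,R))$, and on components the inclusion is multiplication by $|G|$. Hence $\nu=N/|G|$ is an integer, and $A_N^G$ is the component of degree $\nu$.

By \eqref{eq:fix}, $\Theta^G$ is the map $\Sym^\nu F\to A_N^G$ obtained by summing
$$
\theta_G([e],[e'])=\sum_{\gamma\in G}\theta(\gamma e,e')
$$
over the points $[e]$ of a divisor. The class of $\theta_G$ is the transfer of the class of $\theta$ along the covering $(E_r\times E_r)/G\to F\times F$. It is therefore dual to the diagonal of $F\times F$. After translating to the component of degree zero, $\Theta^G$ extends additively to $\Sym^\infty F$. Under the Dold--Thom isomorphism~\cite{DT}, this extension induces on $\pi_i$, $i\ge1$, the slant product $H_i(F;\Z)\to H^{R-i}(F;\Z)$ with the diagonal class. This is Poincar\'e duality, so the extension is a weak equivalence; cf.~\cite{Ga} and \cite[Theorem~1.6]{K1}. By Lemma~\ref{le:conn}(iii), $\Theta^G$ is $(N/|G|)$-connected.

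When $G$ is trivial, both $\Sym^NE_r$ and $A_N$ are $(d+2)$-connected. The cells of $P$ with nontrivial $G$ have dimension at most $s$, and $N/|G|\ge N/g$. Hence
$$
\Theta_*:[P,\Sym^NE_r]^K\to[P,A_N]^K=\Hh_N
$$
is surjective if $N\ge sg$ and bijective if $N\ge(s+1)g$. The theorem now follows from Proposition~\ref{prop:dict}, with the bound on the number of sheets supplied by Lemma~\ref{le:few}(ii).
\end{proof}

\begin{example}\label{ex:Q8}
Let $Q_8$ be the quaternion group. Let $(S^1\times Q_8)/\{\pm(1,1)\}$ act on $S^3\subset\C^2$, with $(u,\gamma)$ acting as multiplication by $u^2$. The quotient orbifold $Y$ has underlying space $S^2$ and stabilizer $Q_8$ everywhere, so $s=2$ and $g=\kappa=8$. In the fibration $BQ_8\to BY\to S^2$, the boundary map takes the generator of $\pi_2(S^2)$ to $-1\in Q_8$. Since $-1$ is a commutator, the transgression $H_2(S^2)\to H_1(BQ_8)$ vanishes, and $\Hh_8$ is nonempty.

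However, in a resolution of degree $8$ each fiber of $\Ff$ would be a single $Q_8$-orbit. Then $|B|=S^2$, and the fibration would have a section, which is impossible since $-1\ne1$. The degrees of $Y$ are therefore $16,24,32,\dots$, and they begin exactly at $sg$.
\end{example}

\section{Lower bounds}\label{sec:lower}

Let $Y$ be as in Theorem~\ref{thm:B} and put $m=n-1$. Thus $Y$ is the quotient of $S^{2n+1}$, or of $S^{2n+1}\times S^1$, by the circle action with weights $(q,\dots,q,1)$. Its singular set contains a copy $S$ of $\C P^m$, along which the stabilizer is $\mu_q$. Let $h$ generate $H^2(S;\Z)$. If $m=0$ both statements of the theorem hold because $\mu_q$ acts freely on the nonempty fiber of $\Ff$ over a singular point. So we assume $m\ge1$. All cohomology in this section is sheaf cohomology.

Consider any resolution, and form $\Ff$ using this presentation of $Y$, with $K={\rm SO}(2)$. Let $T$ be the part of $|B|$ over $S$. By Lemma~\ref{le:sheaf}, the projection $\psi:T\to S$ is a local homeomorphism with finite fibers $T_y$, and near $y$ the sections through $T_y$ cover $T$. The circle bundle $\Ff|_T\to T$ has the property that its quotient by $\mu_q$ is the pullback of the Hopf bundle. Taking Chern classes, which are defined on any space by the exponential sequence, we find
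\begin{equation}\label{eq:root}
\psi^*h\in q\,H^2(T;\Z).
\end{equation}

Let $\Aa=\psi_!\Z$ be the sheaf on $S$ whose stalk at $y$ is the free abelian group on $T_y$. Summing coefficients gives an exact sequence
\begin{equation}\label{eq:ext}
0\to\Kk\to\Aa\to\Z\to0.
\end{equation}
The functor $\psi_!$ is exact and left adjoint to $\psi^{-1}$. Hence $\Ext^*(\Aa,C)=H^*(T;C)$ for any constant sheaf $C$, and the map $\Aa\to\Z$ induces $\psi^*$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
If the resolution has degree $N$, then $w$ descends to $T$, where it has sum $N/q$ on each fiber. By \eqref{eq:w} it is a section of $\Aa$. The composite $\Z\to\Aa\to\Z$ is multiplication by $N/q$. Hence so is the induced composite
$$
H^{2m}(S;\Z)\xrightarrow{\;\psi^*\;}H^{2m}(T;\Z)\longrightarrow H^{2m}(S;\Z).
$$
By \eqref{eq:root} the class $\psi^*h^m$ is divisible by $q^m$. Therefore $q^m$ divides $N/q$.
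\end{proof}

The bound on the sheets does not use the weights at all. Let $\varepsilon\in H^1(S;\Kk)$ be the class of the extension \eqref{eq:ext}.

\begin{lemma}\label{le:nil}
If $\#T_y\le2m$ for all $y\in S$, then $(2m)!\,\varepsilon^m=0$ in $H^m(S;\Kk^{\otimes m})$.
\end{lemma}

\begin{proof}
Over the set $S_i=\{y:\#T_y=i\}$ the map $\psi$ is a covering. The sum of all points of the fiber is therefore a section of $\Aa|_{S_i}$, with image $i$ in $\Z$. Since $S$ is metrizable, this section extends to an open neighborhood $O_i$ of $S_i$, still with image $i$. Hence $i\varepsilon$ vanishes on $O_i$, and so comes from cohomology with supports in $S\setminus O_i$. Multiplying these classes for $m<i\le2m$, we see that $\frac{(2m)!}{m!}\,\varepsilon^m$ comes from cohomology with supports in the closed set
$$
D=S\setminus(O_{m+1}\cup\dots\cup O_{2m}).
$$

Let $\alpha=\sum_{\pi\in{\mathfrak S}_m}\operatorname{sgn}(\pi)\,\pi$ be the antisymmetrizer on $\Kk^{\otimes m}$. The set $\{y:\#T_y\le m\}$ is an open neighborhood of $D$. There the stalks of $\Kk$ are free of rank less than $m$, so $\alpha=0$. By excision $\alpha_*$ annihilates cohomology with supports in $D$. On the other hand $\varepsilon$ has odd degree, so graded commutativity gives $\alpha_*(\varepsilon^m)=m!\,\varepsilon^m$. The lemma follows.
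\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Suppose there are fewer than $(2m+1)q$ sheets. Then $\#T_y\le2m$ for all $y\in S$. Let $x\in H^2(S;\Z/q)=\Ext^2(\Z,\Z/q)$ be the reduction of $h$. By \eqref{eq:root} its image in $\Ext^2(\Aa,\Z/q)$ is zero. Hence $x$ is the Yoneda product of $\varepsilon$ with some $u\in\Ext^1(\Kk,\Z/q)$. In other words, $x$ factors in the derived category as
$$
\Z\xrightarrow{\;\varepsilon\;}\Kk[1]\xrightarrow{\;u\;}(\Z/q)[2].
$$
The sheaf $\Kk$ is flat. Taking $m$th tensor powers and then multiplying in $\Z/q$, we find that $x^m$ is the image of $\varepsilon^m$ under a homomorphism $H^m(S;\Kk^{\otimes m})\to H^{2m}(S;\Z/q)$. By Lemma~\ref{le:nil}, $(2m)!\,x^m=0$. Since $x^m$ generates $H^{2m}(S;\Z/q)\cong\Z/q$, it follows that $q$ divides $(2m)!=(2n-2)!$.
\end{proof}

\begin{rmk}\label{rmk:open}
The orbifolds of Theorem~\ref{thm:B} have $s=2n-2$ and $s=2n-1$. So the degree in Theorem~\ref{thm:A}(ii) is also optimal for every $s$ and $L$, and the factor $s+1$ is optimal for even $s$. For odd $s$, outside the effective case $s=d-2$ treated in Theorem~\ref{thm:A}(i), we have shown only that the best general factor lies between $s$ and $s+1$. We have also not determined the least number of sheets for the finitely many $g$ that divide $(2n-2)!$. This number can be less than $(2n-1)g$: when $n=3$ and $g=2$ there is a resolution of degree $8$, which has at most $8$ sheets.
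\end{rmk}

\end{document}
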